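\documentclass[journal,11pt,onecolumn]{IEEEtran}

\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\makeatletter
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\@addtoreset{equation}{section}
\makeatother

\begin{document}

\title{A Short Proof of the First- and Second-Order \\ Hypothesis Testing Theorems for \\ Mixed Memoryless Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han and Nomura gave two formulas for the optimum type II error exponent when the null hypothesis is an arbitrary mixture of memoryless sources on a finite alphabet. One is a \textit{second-order} formula for a memoryless alternative, and the other is a \textit{first-order} formula for a mixed alternative. We give a short, self-contained proof of both. The null mixture is handled by a test that accepts exactly those types which are rare under the alternative, so the mixture never has to be compared with its components. The alternative mixture is handled by the convergence of $L^p$ norms to the essential supremum. The compactness and continuity assumptions of the first-order theorem turn out to be unnecessary.
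\end{abstract}

\begin{IEEEkeywords}
Hypothesis Testing, Method of Types, Mixed Source, Optimum Exponent, Second-Order Asymptotics
\end{IEEEkeywords}

\section{Introduction}
Let ${\cal X}$ be a finite alphabet, and let ${\bf X}=\{X^n\}_{n=1}^\infty$ and $\overline{\bf X}=\{\overline{X}^n\}_{n=1}^\infty$ be the \textit{mixed memoryless sources}
\begin{equation} \label{eq:mix}
P_{X^n}({\bf x})=\int_\Theta P_\theta^n({\bf x})\,dw(\theta),\qquad
P_{\overline{X}^n}({\bf x})=\int_\Sigma \overline{P}_\sigma^n({\bf x})\,dv(\sigma)\qquad({\bf x}\in{\cal X}^n).
\end{equation}
Here $(\Theta,w)$ and $(\Sigma,v)$ are arbitrary probability spaces, $P_\theta$ and $\overline{P}_\sigma$ are distributions on ${\cal X}$ depending measurably on their parameters, and $P^n$ is the $n$-fold product of $P$. A test of the null hypothesis ${\bf X}$ against the alternative $\overline{\bf X}$ is specified by the set ${\cal A}_n\subset{\cal X}^n$ on which ${\bf X}$ is accepted. Its type I and type II error probabilities are
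\[
\mu_n:=P_{X^n}({\cal A}_n^c),\qquad \lambda_n:=P_{\overline{X}^n}({\cal A}_n).
\]
The problem is to find the best exponents $R$ and $S$ in $\lambda_n\simeq e^{-nR-\sqrt{n}S}$ subject to $\limsup_n\mu_n\le\varepsilon$.

For two memoryless sources, $R$ is given by Stein's lemma \cite{DZ} and $S$ by Strassen's refinement \cite{Strassen}. Chen \cite{Chen} expressed $R$ for general sources through the distribution of the likelihood ratio, and Han \cite{Han} evaluated it for a mixed null hypothesis and a memoryless alternative. Han and Nomura \cite{HN} then gave $S$ in the latter setting (their Theorem 3.2, which they credit to Han), and $R$ when both hypotheses are mixed (their Theorem 4.1). These are the two main theorems of \cite{HN}, and we reprove both in full. Our theorem numbers and comparisons refer to the arXiv version of that paper.

The proofs in \cite{HN} analyze the likelihood ratio $P_{X^n}/P_{\overline{X}^n}$. Its numerator is compared with $P_\theta^n$ by means of an expurgated parameter set and two decomposition lemmas. Its denominator is compared with a component that minimizes the divergence from $P_\theta$. That step uses compactness, continuity of the divergence, and a lower bound on the mass of the near-minimizers that is uniform over typical sequences. We know of no later simplification of these proofs. Expurgation is also the method of Han and Yagi \cite{HY} in their recent work on mixed channels. Kanazawa and Yamasaki \cite{KY} treat finite mixtures of quantum sources, and appeal to the classical formula when $\varepsilon>0$. Lami \cite{Lami} treats composite hypotheses, for which the errors are maximized over a family rather than averaged.

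In this paper we do without both comparisons. We accept the null hypothesis when the observed type has small probability under the alternative. This test does not involve $P_{X^n}$, and its type I error is bounded for every $\theta$ by a single set inclusion. The second-order theorem then follows from the central limit theorem. For the first-order theorem, we note that $P_{\overline{X}^n}({\bf x})^{1/n}$ lies between two powers of $L^p$ norms of one fixed function on $\Sigma$. Letting $p\to\infty$ produces the essential infimum of the divergence, and no minimizer has to be chosen.

The ingredients have the following precedents. The test is a variant of Hoeffding's universal test \cite{Hoeffding}, and for a uniform alternative it becomes Hayashi's universal source code \cite{Hayashi}. Leditzky and Datta \cite{LD} combined universal codes with a componentwise converse in source coding for mixed sources, and theirs is the closest antecedent of our Section II. The use of $L^p$ norms for integrated likelihoods goes back at least to Berk \cite{Berk}. Inequality (\ref{eq:sandwich}) below is the typical average lemma \cite[Sec.~2.4]{EK} for the typical sets of Orlitsky and Roche \cite{OR}, which are also the typical sets used in \cite{HN}. Our contribution is the short proof that results from combining these ideas. It quotes only the law of large numbers, the central limit theorem and basic integration theory.

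Section II gives one formula that covers the exponents of both orders. We evaluate it for a memoryless alternative in Section III and for a mixed alternative in Section IV. Section V contains closing comments.

\section{A general formula for $\varepsilon$-hypothesis testing}
Logarithms are natural, $\log(c/0)=+\infty$ for $c>0$, and $\sup\emptyset=-\infty$. We write $H(P)$ for the entropy and $D(P||Q)\in[0,\infty]$ for the divergence. Let $N(x|{\bf x})$ count the occurrences of the letter $x$ in ${\bf x}$. A \textit{type class} consists of all sequences in ${\cal X}^n$ with given counts. There are at most $(n+1)^{|{\cal X}|}$ type classes, and both $P_\theta^n$ and $P_{\overline{X}^n}$ are constant on each of them.

Let $X_\theta^n$ be the first $n$ terms of an i.i.d.\ sequence with distribution $P_\theta$, and put
\[
L_{n,\theta}:=\log\frac{P_\theta^n(X_\theta^n)}{P_{\overline{X}^n}(X_\theta^n)},\qquad
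K_n(t):=\int_\Theta\Pr\{L_{n,\theta}\le t\}\,dw(\theta).
\]
The numerator of this ratio is a single component of the null hypothesis.

\begin{lemma} \label{lemma:test}
Let $t$ be a real number.
\begin{enumerate}
\item The union ${\cal A}_n$ of all type classes $T$ with $P_{\overline{X}^n}(T)<e^{-t}$ satisfies
\begin{equation} \label{eq:direct}
\mu_n\le K_n(t),\qquad \lambda_n\le(n+1)^{|{\cal X}|}e^{-t}.
\end{equation}
\item Every ${\cal A}_n\subset{\cal X}^n$ satisfies
\begin{equation} \label{eq:converse}
K_n(t)\le\mu_n+e^t\lambda_n.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Put $E_\theta:=\{{\bf x}\mid P_\theta^n({\bf x})\le e^tP_{\overline{X}^n}({\bf x})\}$, so that $K_n(t)=\int_\Theta P_\theta^n(E_\theta)\,dw(\theta)$.

1) Counting the type classes gives the bound on $\lambda_n$. A type class $T$ outside ${\cal A}_n$ satisfies
\[
P_\theta^n(T)\le1\le e^tP_{\overline{X}^n}(T),
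\]
and division by $|T|$ shows that $T\subset E_\theta$. Thus ${\cal A}_n^c\subset E_\theta$ for every $\theta$, which gives $\mu_n\le K_n(t)$.

2) Splitting $E_\theta$ according to ${\cal A}_n$ yields the standard bound (cf.\ \cite[Lemma 4.1.2]{Han})
\[
P_\theta^n(E_\theta)\le P_\theta^n({\cal A}_n^c)+P_\theta^n(E_\theta\cap{\cal A}_n)\le P_\theta^n({\cal A}_n^c)+e^t\lambda_n.
\]
Integration over $\theta$ gives (\ref{eq:converse}).
\end{IEEEproof}

The two optimum exponents of \cite{HN} differ only in normalization, so we define them together.

\begin{definition}[Optimum exponents] \label{def:B}
Fix $0\le\varepsilon<1$, and let $(a_n,b_n)$ be either $(0,n)$ or $(nR,\sqrt{n})$ with $R$ real. A real number $s$ is \textit{achievable} if some sequence of tests satisfies
\[
\limsup_{n\to\infty}\mu_n\le\varepsilon\quad\mbox{and}\quad
\liminf_{n\to\infty}\frac{1}{b_n}\left(\log\frac{1}{\lambda_n}-a_n\right)\ge s.
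\]
Let $B$ be the supremum of the achievable numbers. In the first case $B$ is the \textit{first-order} exponent $B_\varepsilon({\bf X}||\overline{\bf X})$, and in the second case it is the \textit{second-order} exponent $B_\varepsilon(R|{\bf X}||\overline{\bf X})$.
\end{definition}

The next theorem follows from Lemma \ref{lemma:test} by the usual information-spectrum argument \cite{Chen,Han}.

\begin{theorem} \label{theo:general}
Suppose that $F$ is nondecreasing and that $K_n(a_n+b_ns)\to F(s)$ for all but countably many real $s$. Then
\begin{equation} \label{eq:general}
B=\sup\{s\mid F(s)\le\varepsilon\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Fix an $s$ at which the convergence holds, and take $t=a_n+b_ns$ in Lemma \ref{lemma:test}.

1) \textit{Direct Part:} If $F(s)\le\varepsilon$, then (\ref{eq:direct}) shows that $s$ is achievable, because $\log(n+1)=o(b_n)$. Hence $s\le B$.

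2) \textit{Converse Part:} If $s<B$, there are $\gamma>0$ and tests with $\limsup_n\mu_n\le\varepsilon$ and $e^t\lambda_n\le e^{-\gamma b_n}$ for all large $n$. Letting $n\to\infty$ in (\ref{eq:converse}) gives $F(s)\le\varepsilon$.

Since $F$ is nondecreasing, no such $s$ can lie strictly between the two sides of (\ref{eq:general}). These $s$ are dense, so the two sides are equal.
\end{IEEEproof}

\section{Memoryless alternative hypothesis}
In this section $P_{\overline{X}^n}=\overline{P}^n$ for a single distribution $\overline{P}$. Put $D_\theta:=D(P_\theta||\overline{P})$. When $D_\theta<\infty$, let
\[
V_\theta:=\sum_{x:P_\theta(x)>0}P_\theta(x)\left(\log\frac{P_\theta(x)}{\overline{P}(x)}-D_\theta\right)^2,
\]
and let $\Phi_\theta$ be the distribution function of the normal law with mean $0$ and variance $V_\theta$. For $V_\theta=0$ this law is the point mass at $0$.

\begin{theorem}[Second-order exponent: {\cite[Theorem 3.2]{HN}}] \label{theo:second}
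For $0\le\varepsilon<1$ and every real $R$,
\begin{equation} \label{eq:second}
B_\varepsilon(R|{\bf X}||\overline{\bf X})=\sup\left\{S\ \middle|\ w\{\theta\mid D_\theta<R\}+\int_{\{\theta\mid D_\theta=R\}}\Phi_\theta(S)\,dw(\theta)\le\varepsilon\right\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
If $D_\theta<\infty$, then $L_{n,\theta}$ is a sum of $n$ i.i.d.\ variables with mean $D_\theta$ and variance $V_\theta$. If $D_\theta=\infty$, then almost surely a letter with $\overline{P}(x)=0$ occurs, and $L_{n,\theta}=\infty$ from then on. For $S\ne0$, the law of large numbers and the central limit theorem therefore give
\[
\lim_{n\to\infty}\Pr\{L_{n,\theta}\le nR+\sqrt{n}S\}=
\begin{cases}
1, & D_\theta<R,\\
\Phi_\theta(S), & D_\theta=R,\\
0, & D_\theta>R.
\end{cases}
\]
By bounded convergence, $K_n(nR+\sqrt{n}S)$ tends to the sum appearing in (\ref{eq:second}). This sum is nondecreasing in $S$, so Theorem \ref{theo:general} applies.
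\end{IEEEproof}

\section{Mixed alternative hypothesis}
We return to the general alternative in (\ref{eq:mix}). For a distribution $P$ on ${\cal X}$, put
\[
d(P):=v\mbox{-ess.}\inf D(P||\overline{P}_\sigma)=\sup\left\{\beta\ \middle|\ v\{\sigma\mid D(P||\overline{P}_\sigma)<\beta\}=0\right\}\in[0,\infty].
\]

\begin{theorem}[First-order exponent: {\cite[Theorem 4.1]{HN}}] \label{theo:first}
For $0\le\varepsilon<1$,
\begin{equation} \label{eq:first}
B_\varepsilon({\bf X}||\overline{\bf X})=\sup\left\{R\ \middle|\ w\{\theta\mid d(P_\theta)<R\}\le\varepsilon\right\}.
\end{equation}
The formula remains true with $d(P_\theta)\le R$ in place of $d(P_\theta)<R$.
\end{theorem}

\begin{remark}
In \cite{HN}, $\Sigma$ is assumed compact and $\overline{P}_\sigma$ continuous in $\sigma$. The number $d(P)$ is written there as $D(P||\overline{P}_{\sigma(P)})$, where $\sigma(P)$ attains the essential infimum. Theorem \ref{theo:first} contains that statement. Here $\Sigma$ needs no topology, the essential infimum need not be attained, and letters may have probability zero.
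\end{remark}

\begin{IEEEproof}[Proof of Theorem \ref{theo:first}]
Fix $\theta$ and define $f_\theta:\Sigma\to[0,1]$ by
\[
f_\theta(\sigma):=\prod_{x:P_\theta(x)>0}\overline{P}_\sigma(x)^{P_\theta(x)}=e^{-H(P_\theta)-D(P_\theta||\overline{P}_\sigma)}.
\]
Its $L^p(v)$ norms satisfy $c\,v\{f_\theta>c\}^{1/p}\le\|f_\theta\|_p\le\|f_\theta\|_\infty$ for every $c\ge0$, and hence
\begin{equation} \label{eq:norm}
\lim_{p\to\infty}\|f_\theta\|_p=\|f_\theta\|_\infty=e^{-H(P_\theta)-d(P_\theta)}.
\end{equation}
With Fubini's theorem, this also shows that $d(P_\theta)$ is measurable in $\theta$.

By the strong law of large numbers, the following holds almost surely: for each $0<\delta<1$ and all large $n$,
\[
(1-\delta)nP_\theta(x)\le N(x|X_\theta^n)\le(1+\delta)nP_\theta(x)\qquad(x\in{\cal X}).
\]
(Letters with $P_\theta(x)=0$ never occur.) Since $0\le\overline{P}_\sigma(x)\le1$, these bounds imply, for all $\sigma$ at once,
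\begin{equation} \label{eq:sandwich}
f_\theta(\sigma)^{(1+\delta)n}\le\overline{P}_\sigma^n(X_\theta^n)\le f_\theta(\sigma)^{(1-\delta)n}.
\end{equation}
Integrating over $\sigma$ and taking $n$th roots, we get
\[
\|f_\theta\|_{(1+\delta)n}^{1+\delta}\le P_{\overline{X}^n}(X_\theta^n)^{1/n}\le\|f_\theta\|_\infty^{1-\delta}.
\]
Let $n\to\infty$ and then $\delta\to0$. By (\ref{eq:norm}), the middle term tends to $e^{-H(P_\theta)-d(P_\theta)}$. The strong law also gives $P_\theta^n(X_\theta^n)^{1/n}\to e^{-H(P_\theta)}>0$. Therefore
\[
\frac1nL_{n,\theta}\to d(P_\theta)\quad\mbox{almost surely},
\]
whether $d(P_\theta)$ is finite or not.

For all but countably many $R$ we have $w\{\theta\mid d(P_\theta)=R\}=0$. For these $R$, bounded convergence gives
\[
K_n(nR)\to w\{\theta\mid d(P_\theta)<R\}=w\{\theta\mid d(P_\theta)\le R\}.
\]
Both forms of (\ref{eq:first}) now follow from Theorem \ref{theo:general}.
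\end{IEEEproof}

\begin{remark}
For a one-point $\Sigma$, Theorem \ref{theo:first} is Han's formula \cite{Han}, quoted as Theorem 3.1 in \cite{HN}. For $\varepsilon=0$ and countable mixtures with positive weights, it reads
\[
B_0({\bf X}||\overline{\bf X})=\inf_{\theta,\sigma}D(P_\theta||\overline{P}_\sigma).
\]
This is \cite[Corollary 4.1]{HN}, now without any closedness condition on the family $\{\overline{P}_\sigma\}$.
\end{remark}

\section{Concluding remarks}
Both theorems come from the same tests, and these depend only on the alternative hypothesis and a threshold. The null hypothesis enters only through the choice of that threshold. The inclusion ${\cal A}_n^c\subset E_\theta$ takes the place of the expurgation and decomposition lemmas \cite[Lemmas 3.1--3.3]{HN}. Inequality (\ref{eq:sandwich}) takes the place of the minimizer, the continuity estimates and the uniform mass bound in \cite[Section IV]{HN}.

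Han and Nomura also ask for the second-order exponent when both hypotheses are mixed. Theorem \ref{theo:general} covers that setting whenever the required limit exists, but Section IV determines $L_{n,\theta}$ only up to $o(n)$. We do not settle that question here.

\begin{thebibliography}{99}

\bibitem{DZ}
A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd~ed. New York: Springer, 1998.

\bibitem{Strassen}
V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Information Theory}, 1962, pp.~689--723.

\bibitem{Chen}
P.-N.~Chen, ``General formulas for the Neyman--Pearson type-II error exponent subject to fixed and exponential type-I error bounds,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~1, pp.~316--323, 1996.

\bibitem{Han}
T.~S.~Han, \emph{Information-Spectrum Methods in Information Theory}. Berlin: Springer, 2003.

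\bibitem{HN}
T.~S.~Han and R.~Nomura, ``First- and second-order hypothesis testing for mixed memoryless sources with general mixture,'' arXiv:1703.06279, 2017. Journal version: \emph{Entropy}, vol.~20, no.~3, art.~174, 2018.

\bibitem{HY}
T.~S.~Han and H.~Yagi, ``Information-spectrum methods for multiple-access channels---Part II: $\varepsilon$-capacity regions in the mixed finite-alphabet case,'' arXiv:2611.16653, 2026.

\bibitem{KY}
H.~Kanazawa and H.~Yamasaki, ``Generalized quantum Stein's lemma for mixed sources,'' arXiv:2605.20776, 2026.

\bibitem{Lami}
L.~Lami, ``A doubly composite Chernoff--Stein lemma and its applications,'' arXiv:2510.06342, 2025.

\bibitem{Hoeffding}
W.~Hoeffding, ``Asymptotically optimal tests for multinomial distributions,'' \emph{Ann. Math. Statist.}, vol.~36, no.~2, pp.~369--401, 1965.

\bibitem{Hayashi}
M.~Hayashi, ``Second-order asymptotics in fixed-length source coding and intrinsic randomness,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~10, pp.~4619--4637, 2008.

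\bibitem{LD}
F.~Leditzky and N.~Datta, ``Second order asymptotics of visible mixed quantum source coding via universal codes,'' arXiv:1407.6616, 2014.

\bibitem{Berk}
R.~H.~Berk, ``Limiting behavior of posterior distributions when the model is incorrect,'' \emph{Ann. Math. Statist.}, vol.~37, no.~1, pp.~51--58, 1966.

\bibitem{EK}
A.~El~Gamal and Y.-H.~Kim, \emph{Network Information Theory}. Cambridge: Cambridge University Press, 2011.

\bibitem{OR}
A.~Orlitsky and J.~R.~Roche, ``Coding for computing,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~3, pp.~903--917, 2001.

\end{thebibliography}

\end{document}
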